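\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\EReg}{Reg_E}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}

\title{Desingularization of binomial varieties in arbitrary characteristic.\\ A proof without resolution functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Blanco's theorem on equivariant embedded desingularization of reduced binomial schemes in arbitrary characteristic. It uses no resolution function, maximal contact, Gr\"obner bases or fans. If no component lies in a coordinate hyperplane, the whole proof takes one page. An induction on the dimension then treats all reduced binomial schemes, keeping every component and modifying no point where the scheme already has normal crossings.
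\end{abstract}

\section*{Introduction}

Over a field of characteristic zero, embedded desingularization is due to Hironaka \cite{Hi}. General results in positive characteristic have recently been announced, see \cite{PS} and the references there; we use none of them. For varieties given by binomial equations one expects an elementary argument.

Gonz\'alez P\'erez and Teissier \cite{GT} resolve an embedded toric variety by subdividing the ambient fan. By De Concini and Procesi \cite{DP}, such a modification is dominated by a sequence of blow ups of codimension two. De Concini and Gaiffi \cite{DG} use these blow ups to make closures of subtori regular, and Abramovich and Schober \cite{AS} resolve binomial schemes by means of toric stacks. There are also algorithms of Hironaka type: that of Bierstone and Milman \cite{BM}, based on the Hilbert--Samuel function, and those of Blanco \cite{B1,B2} and Blanco--Encinas \cite{BE}, based on the order along a divisor.

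The main theorem of \cite{B2}, Theorem 3.4 there, applies to any reduced binomial scheme $X$. It gives an equivariant embedded desingularization that does not modify $\EReg(X)$, the locus where $X$ is regular and has normal crossings with the coordinate divisor $E$. Its proof runs through a resolution function built from companion and coefficient ideals, a locally monomial resolution, and a second resolution in \'etale coordinates.

We prove this theorem directly, in two parts. The first part makes the quotient of the two terms of each generator a morphism to $\mathbb{P}^1$, and reads off the strict transform as a fiber. This settles the case where no component of $X$ lies in $E$. It also settles the theorem under the convention of \cite{B2}, in which components inside $E$ are allowed to disappear (remark \ref{convention}). The geometric idea is that of \cite{GT,DG,AS}, reduced to a single lemma on two divisors. That lemma goes back to \cite{DP,Go,DG}, and the weight in our proof of it follows Zeillinger's strategy for the polyhedra game \cite{Ze}.

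With the usual meaning of normal crossings, components inside $E$ must be kept, and centers invariant under the ambient torus no longer suffice. The second part proves the theorem in this stronger reading, which to our knowledge the methods above do not give. By induction on the dimension, the preimage of $X\setminus\EReg(X)$ is a divisor $H$. We blow up inside $H$ until the equations of each component become divisible by a high power of $H$, and a computation with logarithmic forms shows that the quotients are coordinates. Smaller centers are blown up first, as in the wonderful models of \cite{DP2,Li}.

Section \ref{secdef} fixes the notation and section \ref{seccomb} contains the first part. Section \ref{seclog} principalizes the ideals needed in the second part. The general theorem \ref{main} is proved in section \ref{secemb}.

\section{Basic definitions}\label{secdef}

Let $K$ be an algebraically closed field of characteristic $p\geq 0$. All points are closed, $\mm$ denotes the maximal ideal at the point under discussion, and $Z(\cdot)$ denotes a zero scheme. Put
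$$W=\Spec K[x_1,\ldots,x_s,y_1^{\pm1},\ldots,y_{n-s}^{\pm1}],\qquad E=Z(x_1\cdots x_s),\qquad T=W\setminus E.$$
A \emph{term} is a rational function $c\,x^\alpha y^\beta$ with $c\in K^*$ and integer exponents. The terms form a group $\MM$. A \emph{binomial} is a difference of two terms that are regular on $W$; in particular monomials are allowed. As in \cite[Section 2]{B1}, a \emph{torus action} on $W$ is the action of a torus $G$ through a homomorphism $G\to T$.

A subscheme $Y$ has \emph{normal crossings} with a divisor $D$ at $\xi\in Y$ if some regular system of parameters at $\xi$ contains both a set of generators of $I(Y)$ and an equation of each component of $D$ through $\xi$. In particular $Y$ is then regular at $\xi$. We write $\EReg(X)$ for the set of points where $X\subset W$ has normal crossings with $E$.

\begin{definition}
A \emph{model} is a composition $\pi:V\to W$ of blow ups, together with reduced divisors $H\subset D$, obtained as follows. On $W$ we have $H=\emptyset$ and $D=E$. Each center is regular and has normal crossings with $D$. After the blow up, $H$ and $D$ are replaced by the unions of their preimages with the exceptional divisor.
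\end{definition}

Thus $D$ has simple normal crossings, and a model is a sequence of transformations of pairs $(W,\emptyset)\leftarrow\cdots\leftarrow(V,H)$. Centers of codimension one are allowed. After a blow up, all other divisors and ideals are replaced by their total transforms and keep their names. The strict transform of $Y\subset W$ is written $Y_V$.

\begin{definition}\label{desing}
An \emph{embedded desingularization} of a reduced subscheme $X\subset W$ is a model such that
\begin{enumerate}
\item $\pi$ is an isomorphism over an open set containing $\EReg(X)$;
\item $X_V$ is regular and has normal crossings with $D$, hence with $H$;
\item every torus action on $W$ that preserves $X$ lifts to $V$ and preserves $X_V$ and $H$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{unit}
Let $Y\subset W$ have normal crossings with $E$ at $\xi$. Let $q$ be a term in the variables that do not vanish identically on $Y$ near $\xi$. If $q=1$ on $Y$, then $q$ is a unit at $\xi$.
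\end{lemma}

\begin{proof}
Those of these variables that vanish at $\xi$ restrict to distinct members of a regular system of parameters of $\OO_{Y,\xi}$. By unique factorization, their exponents in $q$ are zero.
\end{proof}

\section{Combinatorial desingularization}\label{seccomb}

Two divisors $A,A'$ are \emph{comparable} if $A\leq A'$ or $A'\leq A$ in a neighborhood of each point. This property is preserved by further blow ups.

\begin{lemma}\label{compare}
Effective divisors $A,A'$ supported on $D$ can be made comparable by finitely many blow ups. Each center lies over $A\cap A'$ and is an irreducible component of the intersection of two components of $D$.
\end{lemma}

\begin{proof}
Write $A-A'=\sum a_iD_i$. A \emph{conflict} is an irreducible component of some $D_i\cap D_j$ with $a_i>0>a_j$, and its \emph{weight} is $a_i-a_j$. The divisors are comparable when there is no conflict.

Blow up a conflict in $D_i\cap D_j$ of maximal weight $m$. The new divisor has coefficient $a_i+a_j$. The other old conflicts keep their weights, and any new conflict is between the new divisor and some $D_k$ that met the center. If $a_i+a_j>0>a_k$, then $D_i$ and $D_k$ were already in conflict, so the new weight is $a_i+a_j-a_k<a_i-a_k\leq m$. The case of opposite signs is symmetric. Hence the pair formed by the maximal weight and the number of conflicts of that weight drops lexicographically.
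\end{proof}

\begin{proposition}\label{pure}
Let $X\subset W$ be reduced, with $I(X)$ generated by binomials and with no component in $E$. Then $X$ has an embedded desingularization by blow ups along $T$-invariant centers of codimension two.
\end{proposition}

\begin{proof}
Write the generators as $b_j(q_j-1)$ with $b_j,q_j\in\MM$. Apply lemma \ref{compare} to the divisors of zeros and of poles of each $q_j$ in turn. The centers are $T$-invariant, which gives (3). They lie over the locus where some $q_j$ is not a unit, so lemma \ref{unit} gives (1).

Each $q_j$ is now a morphism $V\to\mathbb{P}^1$. Consider the scheme $X'=\bigcap_j q_j^{-1}(1)$. The scheme $X'\cap T=X\cap T$ is reduced, and is empty or a coset of a subgroup of $T$. So it is regular.

Let $\xi\in X'$. The coordinates of a standard chart of the blow ups form a basis of the characters of $T$. Take a chart containing $\xi$ and invert the coordinates that do not vanish at $\xi$. We get a neighborhood $\mathbb{A}^k\times\mathbb{G}_m^{n-k}$ in which $D$ is the union of the $k$ coordinate hyperplanes, all passing through $\xi$. The $q_j$ are units at $\xi$, so they do not involve the first $k$ coordinates. Hence, in this neighborhood,
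$$X'=\mathbb{A}^k\times X_0,\qquad X\cap T=\mathbb{G}_m^k\times X_0$$
for a subscheme $X_0\subset\mathbb{G}_m^{n-k}$. By the second equality $X_0$ is regular. By the first, $X'$ has normal crossings with $D$ and is the closure of $X\cap T$. So $X'=X_V$, and (2) holds.
\end{proof}

\begin{remark}\label{convention}
In \cite{B2} the components contained in $E$ are not protected. Lemma 3.1 there excludes their points from $\EReg(X)$, and they disappear from the strict transform. Under that convention proposition \ref{pure} already proves the theorem for every $X$. Indeed, blowing up the divisors $Z(x_i)$ leaves $W$ unchanged and replaces $X$ by the closure of $X\cap T$. The proof above applies to this closure, with the same $q_j$.

Definition \ref{desing} asks for more. The scheme $Z(x_1^2-x_2^3,\ x_1(y-1),\ x_2(y-1))$ is the union of a cusp and the line $x_1=x_2=0$. The line must be kept, yet it is the only $T$-invariant center of codimension at least two. The remaining sections handle such components.
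\end{remark}

\section{Log-resolution of hyperbolic ideals}\label{seclog}

\subsection{Tame models}

Let $\Omega_V$ be the sheaf of $1$-forms on a model $V$ with logarithmic poles along $D$, viewed inside the rational forms. For a subgroup $L\subset\MM$, let $\Lambda_L$ be the $K$-span of the forms $d\log q=dq/q$ with $q\in L$. Taking exponents identifies $\Lambda=\Lambda_\MM$ with $K^n$, and a basis of $\Lambda$ is a basis of $\Omega_W$.

Functions $w_1,\ldots,w_r\in\mm$ are \emph{free} at $\xi$ if, together with equations of the components of $D$ through $\xi$, they are part of a regular system of parameters. Equivalently, the $dw_i$ are linearly independent in $\Omega_V/\mm\Omega_V$.

\begin{lemma}\label{forms}
Let $h$ be an equation at $\xi$ of an effective divisor supported on $H$. Let $q_1,\ldots,q_r$ be terms with $w_i=(q_i-1)/h\in\mm$.
\begin{itemize}
\item[(a)] Suppose that $\Omega_{V,\xi}\subset h^{-1}\OO_\xi\Lambda+K(W)\Lambda_1$, where $\Lambda_1\subset\Lambda$ is a subspace modulo which the $d\log q_i$ are linearly independent. Then the $w_i$ are free.
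\item[(b)] Suppose that the $w_i$ are free. Let $V'\to V$ be the blow up of a center defined near $\xi$ by the $w_i$ and by equations $u_j$ of some components of $D$. Let $e$ be a local equation of the exceptional divisor. Then, over $\xi$,
$$\Omega_{V'}\subset\OO_{V'}\Omega_V+\sum_i\OO_{V'}\,(he)^{-1}d\log q_i.$$
\end{itemize}
\end{lemma}

\begin{proof}
We have $d\log h\in\Omega_V$ and
\begin{equation}\label{dw}
dw_i=q_i\,h^{-1}d\log q_i-w_i\,d\log h.
\end{equation}
(a) Reduction modulo $\Lambda_1$ maps $\Omega_{V,\xi}$ into the free module $Q=h^{-1}\OO_\xi\otimes_K\Lambda/\Lambda_1$. By (\ref{dw}) the image of $dw_i$ in $Q/\mm Q$ is the class of $h^{-1}d\log q_i$, and these classes are independent.

(b) In each chart $e$ is one of the $w_i,u_j$, and $\Omega_{V'}$ is generated by $\Omega_V$ and the forms $d\log e$, $d\log(u_j/e)$, $d(w_i/e)$. These are combinations of the $d\log u_j$ and the $dw_i/e$. Now divide (\ref{dw}) by $e$.
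\end{proof}

\begin{definition}
A \emph{hyperbolic pair} $J=(L,A)$ on $V$ consists of a finitely generated group $L\subset\MM$ and an effective divisor $A$ supported on $H$, such that at each point $\xi$ of $A$
\begin{center}
either every $q\in L$ is regular, or some $q\in L$ is regular with $q(\xi)\neq1$.
\end{center}
Its ideal $\II_J$ is generated at each point by $\OO(-A)$ and by those $q-1$, $q\in L$, that are regular there. The pair is \emph{principal} if $\II_J$ is invertible. In that case $\II_J=\OO(-F_J)$ with $0\leq F_J\leq A$, and $h_J$ denotes a local equation of $F_J$.
\end{definition}

Locally $\II_J$ is either the unit ideal, or is generated by $\OO(-A)$ and the $q-1$ for $q$ in a generating set of $L$. So it is coherent, and pairs and their ideals are compatible with pull back.

\begin{definition}
A model $V$ is \emph{tame} if there are finitely many principal pairs $J=(L_J,A_J)$, called \emph{witnesses}, such that
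$$\Omega_V\subset\OO_V\Lambda+\sum_J\OO_V(F_J)\,\Lambda_{L_J}.$$
\end{definition}

The model $W$ is tame, with no witnesses. The blow ups of lemma \ref{compare} preserve tameness and the witnesses, by lemma \ref{forms}(b) with $r=0$.

\subsection{Principalization}

\begin{proposition}\label{principal}
Consider finitely many hyperbolic pairs on a tame model. Let $A$ be an effective divisor supported on $H$ that is at least as large as the divisors of these pairs and of the witnesses. Then blow ups with centers in $H$ lead to a tame model $V$ on which the given pairs are principal and $\Omega_V\subset\OO(A)\Lambda$.
\end{proposition}

\begin{proof}
Add the witnesses to the given pairs, and make all their divisors comparable by lemma \ref{compare}. For $J=(L,A_J)$ and $J'=(L',A_{J'})$ put
$$J+J'=(LL',\min(A_J,A_{J'})),\qquad J^+=(\{q\in\MM: q^p\in L\},A_J),$$
with $J^+=J$ if $p=0$. These are hyperbolic pairs; for $J^+$, note that $q$ is regular wherever $q^p$ is. Moreover $\II_{J+J'}=\II_J+\II_{J'}$. Write $J\leq J'$ if $J+J'=J'$.

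Let $\FF$ be the closure of our set of pairs under both operations. Only finitely many members of $\FF$ have an ideal other than $\OO_V$. Indeed, the divisor of such a member is a minimum of given divisors. Its group meets $K^*$ trivially and contains a product $L_0$ of given groups. It equals $L_0$ if $p=0$. If $p>0$ it is contained in $\{q: q^{p^k}\in L_0\text{ for some }k\}$, which embeds in $\mathbb{Z}^n$ and so contains $L_0$ with finite index.

Let $\FF_0\subset\FF$ be the set of principal members, and let $J=(L,A_J)$ be maximal in $\FF\setminus\FF_0$. We will make $J$ principal, keeping the model tame with witnesses in $\FF$. The proposition then follows by induction on the size of $\FF\setminus\FF_0$, because every member has divisor at most $A$.

Make $A_J$ and all $F_{J'}$, $pF_{J'}$ with $J'\in\FF_0$ comparable. Let $F$ be the maximum of $0$ and the $F_{J'}$ with $J'>J$, and let $h$ be its local equation. Locally $F$ is one of these divisors, so $\II_J=\OO(-F)\RR$ for an ideal $\RR$.

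\medskip
\noindent\emph{Step 1. At every point $\xi\in Z(\RR)$ we have
\begin{equation}\label{shape}
\RR_\xi=(w_1,\ldots,w_r,u),\qquad w_i=(q_i-1)/h,\quad q_i\in L,
\end{equation}
where the $w_i$ are free and $u$ is a monomial in equations of components of $H$.}

At $\xi$ we have $\II_J\subset h\mm$, so all elements of $L$ are regular with value $1$. Call $J'\in\FF_0$ \emph{high} if $h_{J'}\in h\mm$. If $J'$ is not high, then $h_{J'}$ divides $h$. If $J'$ is high, then $J'\leq J$: otherwise $J+J'>J$, and we would get $h\in\II_J+\II_{J'}\subset h\mm$.

Let $L_1\subset L$ be generated by the groups of the high pairs. Choose $q_1,\ldots,q_r\in L$ such that the $d\log q_i$ form a basis of $\Lambda_L/\Lambda_{L_1}$. By tameness, lemma \ref{forms}(a) applies with $\Lambda_1=\Lambda_{L_1}$. So the $w_i$ are free.

Consider the following monomials: an equation of $A_J$, the $h_{J'}$ with $J'$ high, and $h_{J^+}^p$ if $J^+\neq J$. They belong to $\II_J$; for the last one, use $(t-1)^p=t^p-1$. Being comparable, they generate a principal ideal $(hu)$. Put
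$$\mathfrak{a}=(hw_1,\ldots,hw_r,hu)+\mm\II_J\subset\II_J.$$
The $q\in L$ with $q-1\in\mathfrak{a}$ form a subgroup $L_2$ containing $L_1$ and the $q_i$. By Nakayama's lemma, (\ref{shape}) follows once we show $L_2=L$.

Let $q\in L$. Since $\Lambda_{L_2}=\Lambda_L$, the exponent of $q$ is a combination of exponents of $L_2$ over the prime field. If $p=0$, then $q^k\in L_2$ for some $k\geq1$, because $L\cap K^*=1$. As $q^k-1$ is a unit times $q-1$, we get $q\in L_2$. If $p>0$, then $q\in t^pL_2$ for a term $t$, which belongs to the group of $J^+$. The element $t^p-1=(t-1)^p$ lies in $(h_{J^+}^p)$ if $J^+\neq J$, and in $\mm\II_J$ if $J^+=J$. So again $q\in L_2$.

\medskip
\noindent\emph{Step 2. Blowing up.} By (\ref{shape}), the irreducible components of $Z(\RR)$ through $\xi$ are the $Z(w_1,\ldots,w_r,u_j)$, where $u_j$ is a prime factor of $u$. They are regular, lie in $H$ and have normal crossings with $D$. Blow up one of them, add the exceptional divisor to $F$, and divide $\RR$ by its equation $e$. In the charts $e=w_i$ the new $\RR$ is the unit ideal. In the chart $e=u_j$ it is
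$$(w_1/e,\ldots,w_r/e,\ u/u_j).$$
So (\ref{shape}) persists, and the new scheme $Z(\RR)$ maps isomorphically onto a closed subscheme strictly contained in the old one. By noetherianity, repeating this step leads to $\RR=\OO_V$. Then $J$ is principal, and $F_J$ is the final $F$. By lemma \ref{forms}(b), each step enlarged $\Omega_V$ only by forms in $\OO(F_J)\Lambda_L$. So the model is tame once $J$ is added to the witnesses.
\end{proof}

\section{Embedded desingularization}\label{secemb}

A \emph{binomial set} is a finite union of closed subsets of $W$, each cut out by binomials, with its reduced structure. For an irreducible component $Y$ of a binomial set, put $S_Y=\{i: x_i=0\text{ on }Y\}$. Let $L_Y$ be the group of terms in the other variables that are equal to $1$ on $Y$. Let $P_Y$ be the sum of the divisors $Z(x_j)$ such that $x_j$ occurs in an element of $L_Y$.

\begin{lemma}\label{bad}
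Let $X$ be a nonempty binomial set, and let $Y,Y'$ denote distinct components of $X$.
\begin{itemize}
\item[(a)] The group $L_Y$ has a basis $q_1,\ldots,q_r$ with the $d\log q_j$ linearly independent. The ideal $I(Y)$ is generated by the $x_i$, $i\in S_Y$, and by binomials $b(q-1)$, with $q\in L_Y$ and $b$ a regular term. Outside $P_Y$ it is generated by these $x_i$ and the $q_j-1$.
\item[(b)] The set $B(X)=X\setminus\EReg(X)$ is the union of all $Y\cap P_Y$ and all $Y\cap Y'$. It is a binomial set of smaller dimension than $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) This is classical, cf.\ \cite{ES}. A zero set of binomials meets a $T$-orbit in the empty set or in a coset of a closed subgroup. Hence $Y$ is the closure of a coset of a subtorus in the orbit given by $S_Y$. The exponents of $L_Y$ are the characters that are trivial on this subtorus. They form a direct summand of the lattice, which gives the basis. Given $f\in I(Y)$, reduce it modulo the $x_i$, $i\in S_Y$, and group its terms by the character they induce on the subtorus. By linear independence of characters each group sums to zero on $Y$, so it is a combination of binomials $b(q-1)$. Outside $P_Y$ the $q_j$ are units, which gives the last assertion.

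(b) At a point of $Y\setminus P_Y$ the $q_j-1$ are free, by lemma \ref{forms}(a) with $h=1$. So $Y$ has normal crossings with $E$ there. At a point of $Y\cap P_Y$ it does not, by lemma \ref{unit}. Finally $Y\not\subset P_Y$, and each $Y$ is cut out by binomials by (a).
\end{proof}

\begin{proposition}\label{step}
Let $X\neq W$ be a nonempty binomial set, and consider a tame model with $H=\pi^{-1}(B(X))$. Then blow ups with centers in $H$ lead to a model $V$ on which $X_V$ is regular and has normal crossings with $D$, and whose blow up along $X_V$ is tame.
\end{proposition}

\begin{proof}
By lemma \ref{bad}(b), the ideals $I(Y)+I(P_Y)$ and $I(Y)+I(Y')$ vanish on the model only inside $H$. Choose $N$ so large that they all contain $\OO(-(N-1)H)$, and that $A=NH$ is at least the divisor of each witness. Let $a$ denote a local equation of $A$. All our centers will lie in $H$, so $A$ always has support $H$, and $a$ does not vanish identically on any $Y_V$.

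\medskip
\noindent\emph{Step 1. The pairs.} By lemma \ref{compare}, make both $A$ and $2A$ comparable with every $P_Y$ and every $Z(x_i)$. Then $P_Y\leq A$ near $Y_V$. Otherwise an equation of $P_Y$ would lie in $a\mm$ at some point of $Y_V$. Since $a\in I(Y)+I(P_Y)$, this would give $a\in a\mm$ on $Y_V$, hence $a=0$ on $Y_V$.

So in the divisor $2A-P_Y$, a component of $H$ that meets $Y_V$ has positive coefficient. A component of $P_Y$ not contained in $H$ has negative coefficient. By comparability, two such components are disjoint. Let $A_Y$ be the part of $A$ supported on the components of $H$ that meet $Y_V$. We conclude that
$$A_Y=A\ \text{ near }Y_V,\qquad \pi^{-1}(P_Y)\subset H\ \text{ near }A_Y,$$
and both properties persist under further blow ups.

Let $q_1,\ldots,q_r$ be the basis of $L_Y$ given by lemma \ref{bad}(a). Near $A_Y$, the zeros and poles of $q_j$ lie in $H$. Apply lemma \ref{compare} to the parts supported on $H$ of its divisors of zeros and of poles. Now $q_j$ or $q_j^{-1}$ is regular at each point of $A_Y$, so $J_Y=(L_Y,A_Y)$ is a hyperbolic pair. Do this for every $Y$ and apply proposition \ref{principal}. We get a tame model $V$ on which all $J_Y$ are principal and $\Omega_V\subset\OO(A)\Lambda$.

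\medskip
\noindent\emph{Step 2. The strict transform.} Let $\xi\in Y_V\cap H$. An element of $L_Y$ that is regular at $\xi$ has value $1$ there, so all of them are regular. The ideal $(a,q_1-1,\ldots,q_r-1)$ is principal, hence generated by one of these elements. The generator is $a$, since the others vanish on $Y_V$. For the same reason $a$ divides $x_i$ for $i\in S_Y$. By lemma \ref{bad}(a), $I(Y)\OO_\xi\subset(a)$. By the choice of $N$, the ideal $I(Y)+I(Y')$ is not contained in $(a)$. So no other component $Y'_V$ passes through $\xi$.

The functions $w_j=(q_j-1)/a$ are regular at $\xi$ and vanish on $Y_V$. They are free by lemma \ref{forms}(a) with $\Lambda_1=0$. For $i\in S_Y$, let $u_i$ define the strict transform of $Z(x_i)$, which is a component of $D$ not contained in $H$. Near $\xi$, the scheme
$$Z(w_1,\ldots,w_r,\ u_i: i\in S_Y)$$
has normal crossings with $D$ and has no component in $H$. Outside $H$ it agrees with $Y_V$, by lemma \ref{bad}(a). So it is $Y_V$ near $\xi$. At points of $Y_V$ outside $H$ the same description holds with $a=1$, and no other component is present, by lemma \ref{bad}. Thus $X_V$ is regular and has normal crossings with $D$.

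\medskip
\noindent\emph{Step 3. Tameness.} Blow up $X_V$, and let $H_Y$ be the exceptional divisor over $Y_V$, with local equation $e$. By Step 2 we have $F_{J_Y}=A$ along $H_Y$, and there $q-1\in(aw_1,\ldots,aw_r)\subset(ae)$ for all $q\in L_Y$. Hence $(L_Y,F_{J_Y}+H_Y)$ is a principal pair, with ideal $\OO(-F_{J_Y}-H_Y)$. By lemma \ref{forms}(b), the new model is tame once these pairs are added to the witnesses.
\end{proof}

\begin{theorem}[Embedded desingularization]\label{main}
Let $X\subset W$ be a reduced closed subscheme whose ideal is generated by binomials, or more generally any binomial set. There is a sequence of transformations of pairs
$$(W,\emptyset)\leftarrow(W^{(1)},H^{(1)})\leftarrow\cdots\leftarrow(W^{(m)},H^{(m)}),$$
with composite $\Pi:W^{(m)}\to W$, such that
\begin{enumerate}
\item $\Pi$ is an isomorphism over $W\setminus B(X)$, and in particular over $\EReg(X)$;
\item the strict transform $X^{(m)}$ is regular and has normal crossings with $H^{(m)}$;
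\item every torus action on $W$ that preserves $X$ lifts to $(X^{(m)}\subset W^{(m)},H^{(m)})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $X\neq W$. We first show, by induction on the dimension, that
\begin{equation}\label{claim}
\text{every binomial set $X\neq W$ has a tame model with $H=\pi^{-1}(X)$.}
\end{equation}
For $X=\emptyset$ take $W$. Otherwise $B(X)$ has such a model, by lemma \ref{bad}(b). Apply proposition \ref{step} and blow up $X_V$. This proves (\ref{claim}).

Now omit the last blow up. All the remaining centers lie over $B(X)$, which gives (1), and proposition \ref{step} gives (2).

Let a torus $G$ act on $W$ preserving $X$. It preserves $X$, $B(X)$, $B(B(X)),\ldots$ and, being connected, each of their components $Y$. Terms are eigenfunctions of $G$, so an element of $L_Y$, being equal to $1$ on $Y$, is invariant. A term with invariant $p$-th power is invariant too. So the groups of all our pairs consist of invariant functions. Suppose the action lifts to one of our models and preserves $D$ and $H$. It then preserves the components of $D$, the ideals $\II_J$ and $\RR$, and the strict transforms $Y_V$. So it preserves the next center, and lifts to the next model. This proves (3).
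\end{proof}

\begin{corollary}[Log-resolution]
Let $f_1,\ldots,f_k$ be nonzero binomials. There is a model on which each $f_j$ defines a divisor supported on $H$ and the ideal $(f_1,\ldots,f_k)$ is invertible.
\end{corollary}

\begin{proof}
Apply (\ref{claim}) to the zero set of $f_1\cdots f_k$, and then lemma \ref{compare} to the divisors of the $f_j$.
\end{proof}

\begin{remark}
In particular, finitely many binomial hypersurfaces can be brought simultaneously into normal crossings in every characteristic. This includes the problematic primes left aside in the remarks following Theorem A of \cite{AS}.
\end{remark}

\end{document}
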